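\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kh}{\widehat{K}}

\title{Proving the generalized Fundamentalsatz using leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a nontrivial valuation domain of a field $K$. Peruginelli and Spirito proved that pseudo-monotone sequences in $K$ induce all the extensions of $V$ to $K(X)$ exactly when the completion $\Kh$ is algebraically closed, and determined the kind of sequence that each extension requires. We give a short proof of the whole theorem from textbook facts. Necessity comes from one application of Chevalley's extension theorem. For sufficiency, we choose the sequence so that a rational function and its values along the sequence can be compared one linear factor at a time.\\

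\noindent MSC Primary 12J20, 13A18, 13F30.
\end{abstract}

\section{Introduction}

We fix a field $K$ with a nontrivial valuation $v$ of arbitrary rank, and write $V$, $M$ and $\Gamma_v$ for its valuation domain, maximal ideal and value group. The completion of $K$ is $\Kh$, and $\Kb$ is an algebraic closure of $K$. A sequence $E=\{s_\nu\}_{\nu\in\Lambda}$ in $K$ determines the ring
\[
V_E=\{\phi\in K(X)\mid \phi(s_\nu)\text{ is defined and lies in }V\text{ for all large }\nu\},
\]
and one may ask which extensions of $V$ to $K(X)$ have this form.

The question goes back to Ostrowski, whose \emph{Fundamentalsatz} \cite[\S 11]{Ostrowski} describes the rank one extensions through pseudo-convergent sequences in $\Kb$. Kaplansky \cite{Kaplansky} applied these sequences to immediate extensions, Loper and Werner \cite{LW} attached the ring $V_E$ to them, and Chabert \cite{Chabert} introduced the two other kinds of pseudo-monotone sequences. Peruginelli and Spirito \cite[Theorem 6.2]{PS} then showed that all extensions come from pseudo-monotone sequences in $K$ if and only if $\Kh$ is algebraically closed, and matched each extension with a kind of sequence.

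Their proof rests on a structure theory of the rings $V_E$. They show that $V_E$ is a valuation domain, compute its value group and residue field, and prove uniqueness results \cite[Propositions 4.5, 4.7 and 5.1]{PS} by which $V_E$ can be recognized from its pseudo-limits. The immediate case is referred to Kaplansky's theorems. The necessity of the condition uses the same theory, together with the conjugacy of extensions of a valuation. Later, Dutta \cite{Dutta} studied when a given sequence induces a given extension. Kuhlmann \cite[Theorem 1.2]{Kuhlmann} obtained a parallel classification by approximation types, for $K$ dense in $\Kb$, through his theory of pure and almost pure extensions.

The proof given here needs none of these results, not even the fact that $V_E$ is a valuation domain. It rests on two observations. First, each nonconstant polynomial belongs to some extension of $V$. If that extension is a $V_E$, the polynomial takes a value in $V$, and this alone forces $\Kh$ to be algebraically closed. Second, if the elements $s_\nu-\alpha$ have pairwise distinct leading terms, then for any $a$ the difference $(s_\nu-\alpha)-(a-\alpha)$ involves cancellation for at most one $\nu$. As a result, a single computation proves $W=V_E$ for all non-immediate extensions $W$ and all three kinds of sequences.

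Several ingredients are borrowed. The division into two cases, according to whether $X$ has a best approximation, is Ostrowski's. A proof of sufficiency along this line, through monomial valuations, is suggested without details in \cite[Remark 6.3]{PS}. We take the best approximation in $\Kb$ instead of $K$, so that Cauchy sequences with an algebraic limit outside $K$ need no separate construction. The formula $v(\phi(s_\nu))=n\delta_\nu+\gamma$, which we obtain directly for our sequences, is that of \cite[Proposition 3.2]{PS}; see also \cite[Section 3]{Dutta}. Leading terms are a standard tool in the model theory of valued fields (see \cite{Flenner}).

\medskip

Section \ref{background} contains the definitions and lists the facts that we assume. Necessity is proved in Section \ref{completion}, and the sequences are constructed in Section \ref{extensions}. In Section \ref{main} we state the theorem in full (Theorem \ref{fundamentalsatz}) and complete its proof.

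\section{Background and notation}\label{background}

The valuation of an extension $W$ of $V$ is denoted by $w$. Sequences are indexed by nonempty well-ordered sets with no largest element, and ``eventually'' means ``for all large $\nu$''. Every nonempty totally ordered set without a maximum contains a strictly increasing cofinal sequence. We assume the following standard facts; see \cite[Sections 2.4, 3.1 and 3.2]{EP} and \cite[Chapter 3]{ADH}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Chevalley) If $P$ is a prime ideal of a subring $R$ of a field $L$, then some valuation domain of $L$ contains $R$ and has maximal ideal lying over $P$. In particular, a valuation extends to every overfield.
\item\label{F2} The value group of a valued field is cofinal in that of any algebraic extension. An algebraically closed valued field has divisible value group and infinite residue field.
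\item\label{F3} The value group of $\Kh$ is $\Gamma_v$. If $(L,u)$ extends $(K,v)$ and $\Gamma_v$ is cofinal in $\Gamma_u$, then the closure of $K$ in $\widehat{L}$ is a completion of $K$. In particular, a complete valued field is closed in each of its algebraic valued extensions.
\end{enumerate}

\subsection{Leading terms}

Let $(L,u)$ be a valued field whose valuation domain has maximal ideal $M_U$. We write $x\sim y$, and say that $x$ and $y$ are \emph{equivalent} or have the same \emph{leading term}, if $x\in y(1+M_U)$. This equivalence relation respects products and quotients, and equivalent elements have equal values. For $x\neq0$, the relation $x\sim y$ means that $u(x-y)>u(x)$. Hence
\begin{equation}\label{nocancel}
x\not\sim y\quad\Longrightarrow\quad u(x-y)=\min\{u(x),u(y)\}.
\end{equation}
An extension $K\subseteq L$ is \emph{immediate} if it enlarges neither the value group nor the residue field, that is, if each element of $L$ is equivalent to an element of $K$.

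\subsection{Pseudo-monotone sequences}

\begin{Def}
A sequence $E=\{s_\nu\}_{\nu\in\Lambda}$ of distinct elements of $K$ is \emph{pseudo-monotone} if it is of one of three kinds:
\begin{itemize}
\item[-] \emph{pseudo-convergent}: $v(s_\rho-s_\nu)<v(s_\sigma-s_\rho)$ whenever $\nu<\rho<\sigma$;
\item[-] \emph{pseudo-divergent}: $v(s_\rho-s_\nu)>v(s_\sigma-s_\rho)$ whenever $\nu<\rho<\sigma$;
\item[-] \emph{pseudo-stationary}: $v(s_\rho-s_\nu)$ is the same for all $\nu\neq\rho$.
\end{itemize}
\end{Def}

Let $E$ be pseudo-convergent. Then $\eta_\nu=v(s_\rho-s_\nu)$ is independent of $\rho>\nu$ and strictly increasing in $\nu$. Extend $v$ to a valuation $u$ of $\Kb$, and let $a\in\Kb$. Either $u(s_\nu-a)=\eta_\nu$ for every $\nu$, or this fails for some $\nu$, and then $u(s_\rho-a)=\min\{\eta_\nu,u(s_\nu-a)\}$ for all $\rho>\nu$. Factoring a nonzero $f\in K[X]$, we see that $v(f(s_\nu))$ is eventually constant or eventually strictly increasing. The sequence is of \emph{transcendental type} if the former holds for every $f$, and of \emph{algebraic type} otherwise.

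\subsection{The sets $\LL(W)$}\label{sets}

Let $W$ be an extension of $V$ to $K(X)$. As in \cite{PS}, let $\LL_1(W)$ be the set of $\alpha\in K$ with $w(X-\alpha)\notin\Gamma_v$. Let $\LL_2(W)$ be the set of $\alpha\in K$ such that $w(X-\alpha)\in\Gamma_v$ and $w(X-\alpha+c)=w(X-\alpha)$ for all $c\in K$ of value $w(X-\alpha)$. Their union is $\LL(W)$.

In other words, $\alpha\in\LL(W)$ when $X-\alpha$ is equivalent to no element of $K$, which is to say that $w(X-\alpha)\geq w(X-b)$ for all $b\in K$. So at most one of $\LL_1(W)$ and $\LL_2(W)$ is nonempty, and both are empty if $V\subset W$ is immediate. For $\alpha\in\LL(W)$, \eqref{nocancel} gives
\begin{equation}\label{coset}
\LL(W)=\alpha+I,\qquad\text{where } I=\{x\in K\mid v(x)\geq w(X-\alpha)\}.
\end{equation}
Here $I$ is either $K$ or a fractional ideal, possibly the principal ideal $(0)$. A fractional ideal is \emph{divisorial} if it is the intersection of the ideals $dV$, $d\in K\setminus\{0\}$, that contain it.

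\section{The completion}\label{completion}

We begin with necessity, for which the sequences need not be pseudo-monotone.

\begin{prop}\label{necessity}
If each extension of $V$ to $K(X)$ equals $V_E$ for some sequence $E\subset K$, then $\Kh$ is algebraically closed.
\end{prop}
\begin{proof}
Let $h\in K[X]$ be nonconstant. Apply \ref{F1} to the polynomial ring $V[h]\subset K(X)$ and its maximal ideal $M+hV[h]$. We obtain a valuation domain $W\supseteq V[h]$ of $K(X)$ whose maximal ideal contains $M$, so that $W\cap K=V$. Since $h\in W=V_E$ for some $E$, we conclude that
\begin{equation}\label{values}
\text{every nonconstant }h\in K[X]\text{ maps some element of }K\text{ into }V.
\end{equation}

Suppose that a monic $f\in\Kh[X]$ of degree $n\geq1$ has no root in $\Kh$. Replacing $f$ by $d^nf(X/d)$ for a suitable $d$, we may assume that its coefficients lie in the valuation domain $\widehat V$ of $\Kh$. Extend the valuation of $\Kh$ to a valuation $u$ of a splitting field, and write $f=\prod_i(X-a_i)$. By \ref{F2} and \ref{F3} there is a positive $\gamma\in\Gamma_v$ with $u(s-a_i)<\gamma$ for all $i$ and all $s\in K$. Thus $u(f(s))<n\gamma$ for all $s\in K$.

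Choose $c\in V$ of value $n\gamma$ and a monic $g\in V[X]$ of degree $n$ with $f-g\in c\widehat V[X]$. By \eqref{values} for $h=g/c$, some $s\in K$ satisfies $g(s)\in cV$. Then $s$ is integral over $V$, so $s\in V$ and $f(s)\in c\widehat V$. This contradicts $u(f(s))<n\gamma$.
\end{proof}

The passage from approximate roots to roots is the classical one, used to show that the completion of an algebraically closed field is algebraically closed.

In the other direction, the hypothesis on $\Kh$ enters only through the following known fact (compare \cite[Proposition 4.1]{Sinclair}).

\begin{lemma}\label{density}
Let $\Kh$ be algebraically closed, and let $u$ be any extension of $v$ to $\Kb$. Then $(\Kb,u)$ embeds in $\Kh$ over $K$. Consequently, for all $\alpha,c\in\Kb$ with $c\neq0$ there is an $s\in K$ with $s-\alpha\sim c$, and $\Gamma_v=\Gamma_u$ is divisible.
\end{lemma}
\begin{proof}
By \ref{F2} and \ref{F3}, the closure of $K$ in the completion of $(\Kb,u)$ is a copy of $\Kh$. Being algebraically closed, it contains $\Kb$. Hence some $s\in K$ satisfies $u(s-\alpha-c)>u(c)$, that is, $s-\alpha\sim c$. The case $\alpha=0$ gives $\Gamma_v=\Gamma_u$, which is divisible by \ref{F2}.
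\end{proof}

\section{Sequences associated to an extension}\label{extensions}

In this section $\Kh$ is algebraically closed and $W$ is an extension of $V$ to $K(X)$. We extend $w$ to $\Kb(X)$ in any way and keep the name $w$. Lemma \ref{density} applies to its restriction to $\Kb$.

\begin{Def}
An element $\alpha\in\Kb$ is a \emph{best approximation} of $X$ if $X-\alpha$ is equivalent to no element of $\Kb$.
\end{Def}

\begin{prop}\label{nobest}
If $X$ has no best approximation, then $V\subset W$ is immediate and $W=V_E$ for a pseudo-convergent sequence $E\subset K$.
\end{prop}
\begin{proof}
For each $a\in\Kb$, the hypothesis and Lemma \ref{density} give an $s\in K$ with $X-a\sim s-a$, that is, $w(X-s)>w(X-a)$. In particular, the set $\{w(X-s)\mid s\in K\}$ has no maximum. Choose $E=\{s_\nu\}\subset K$ with $w(X-s_\nu)$ strictly increasing and cofinal in this set. Then $v(s_\rho-s_\nu)=w(X-s_\nu)$ for $\rho>\nu$, so $E$ is pseudo-convergent.

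For each $a\in\Kb$ we eventually have $w(X-s_\nu)>w(X-a)$, that is, $X-a\sim s_\nu-a$. Factoring a nonzero $\phi\in K(X)$ over $\Kb$, we get $\phi\sim\phi(s_\nu)\in K$ eventually. Both claims follow.
\end{proof}

Now let $\alpha$ be a best approximation, and put $\delta=w(X-\alpha)$. By \eqref{nocancel},
\begin{equation}\label{linear}
w(X-a)=\min\{\delta,w(a-\alpha)\}\qquad\text{for all }a\in\Kb.
\end{equation}
Let $D^-=\{\gamma\in\Gamma_v\mid\gamma<\delta\}$ and $D^+=\{\gamma\in\Gamma_v\mid\gamma>\delta\}$.

\begin{prop}\label{best}
At least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{below} $\delta\notin\Gamma_v$, and $D^-$ is nonempty and has no maximum;
\item\label{above} $\delta\notin\Gamma_v$, and $D^+$ is nonempty and has no minimum;
\item\label{equal} $\delta\in\Gamma_v$.
\end{enumerate}
Each of them implies that $W=V_E$ for a sequence $E\subset K$ which is, respectively, pseudo-convergent, pseudo-divergent or pseudo-stationary.
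\end{prop}
\begin{proof}
The group $\Gamma_v$ is nonzero and divisible, hence densely ordered without endpoints. This gives the first claim.

Take $\{\delta_\nu\}$ strictly increasing and cofinal in $D^-$ in case \ref{below}, strictly decreasing and coinitial in $D^+$ in case \ref{above}, and constantly equal to $\delta$, with $\nu\in\mathbb N$, in case \ref{equal}. In every case,
\begin{equation}\label{sign}
\text{for each }\gamma\in\Gamma_v,\text{ eventually }\delta_\nu-\gamma\text{ has the same sign as }\delta-\gamma,
\end{equation}
where the sign is positive, zero or negative. Choose pairwise inequivalent $c_\nu\in\Kb$ with $w(c_\nu)=\delta_\nu$. Inequivalence is automatic in the first two cases, and can be arranged in the third because the residue field of $\Kb$ is infinite. By Lemma \ref{density} there are $s_\nu\in K$ with $s_\nu-\alpha\sim c_\nu$. By \eqref{nocancel}, $v(s_\rho-s_\nu)=\min\{\delta_\rho,\delta_\nu\}$ for $\rho\neq\nu$, so $E=\{s_\nu\}$ is of the required kind.

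For $a\in\Kb$, the element $a-\alpha$ is equivalent to at most one $s_\nu-\alpha$. Hence, by \eqref{nocancel}, eventually
\begin{equation}\label{linearseq}
w(s_\nu-a)=\min\{\delta_\nu,w(a-\alpha)\}.
\end{equation}
Let $\phi=c\prod_i(X-a_i)^{e_i}$ be a nonzero element of $K(X)$, with $c\in K$, $a_i\in\Kb$ and $e_i\in\mathbb Z$. Put $\gamma_i=w(a_i-\alpha)\in\Gamma_v\cup\{\infty\}$ and
\[
n=\sum_{\gamma_i\geq\delta}e_i,\qquad \gamma=v(c)+\sum_{\gamma_i<\delta}e_i\gamma_i\in\Gamma_v.
\]
By \eqref{linear}, \eqref{sign} and \eqref{linearseq}, eventually
\[
w(\phi)=n\delta+\gamma\qquad\text{and}\qquad v(\phi(s_\nu))=n\delta_\nu+\gamma.
\]
These two values eventually have the same sign: this is clear if $n=0$, and otherwise it is \eqref{sign} applied to $-\gamma/n\in\Gamma_v$. Thus $\phi\in W$ if and only if $\phi\in V_E$.
\end{proof}

\section{The generalized Fundamentalsatz}\label{main}

It remains to see which kinds of sequence can induce a given extension. The next lemma is known (compare \cite[Proposition 4.3]{PS} and \cite[Section 4]{Dutta}), and follows directly from the definitions.

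\begin{lemma}\label{kind}
Let $W$ be an extension of $V$ to $K(X)$, and suppose that $W=V_E$ for a pseudo-monotone sequence $E=\{s_\nu\}\subset K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{kind:value} For $\phi\in K(X)$ and $\gamma\in\Gamma_v$, we have $w(\phi)=\gamma$ if and only if $v(\phi(s_\nu))=\gamma$ eventually.
\item\label{kind:sets} If $\LL(W)=\emptyset$, then $E$ is pseudo-convergent. If $\LL_2(W)\neq\emptyset$, then $E$ is pseudo-stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{kind:value} Take $c\in K$ of value $\gamma$. Both conditions say that $\phi/c$ is a unit of $W=V_E$.

\ref{kind:sets} Let $s_0$ be the first term of $E$. We apply \ref{kind:value} to each kind of sequence.

If $E$ is pseudo-divergent, then $v(s_\nu-s_0)$ is strictly decreasing. So $s_0\in\LL_1(W)$, and therefore $\LL_2(W)=\emptyset$.

If $E$ is pseudo-stationary and its differences have value $\eta$, then $w(X-s_0)=\eta$. For $c\in K$ of value $\eta$ we have $v(s_\nu-s_0+c)\geq\eta$, with strict inequality for at most one $\nu$. So $w(X-s_0+c)=\eta$, and $s_0\in\LL_2(W)$.

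If $E$ is pseudo-convergent, then $w(X-s_\nu)=\eta_\nu$ is strictly increasing. Any $\alpha\in\LL(W)$ therefore satisfies $w(X-\alpha)>\eta_\nu$, hence $v(s_\nu-\alpha)=\eta_\nu$, for all $\nu$. So $w(X-\alpha)\notin\Gamma_v$, and $\LL_2(W)=\emptyset$.
\end{proof}

\begin{teor}[Peruginelli--Spirito]\label{fundamentalsatz}
The field $\Kh$ is algebraically closed if and only if, for each extension $W$ of $V$ to $K(X)$, there is a pseudo-monotone sequence $E\subset K$ with $W=V_E$. When these conditions hold, $W$ and $E$ are related as follows.
\begin{enumerate}
\item[\textup{(a)}] If $V\subset W$ is immediate, every such $E$ is pseudo-convergent of transcendental type.
\item[\textup{(b)}] Suppose that $V\subset W$ is not immediate.
\begin{enumerate}
\item[\textup{(b1)}] If $\LL(W)=\emptyset$, every such $E$ is pseudo-convergent of algebraic type, and is a Cauchy sequence with limit in $\Kh\setminus K$.
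\item[\textup{(b2)}] If $\LL_1(W)=\alpha+I$ with $I$ a divisorial fractional ideal, some such $E$ is pseudo-convergent of algebraic type.
\item[\textup{(b3)}] If $\LL_1(W)=\alpha+I$ with $I$ a nonprincipal fractional ideal or $I=K$, some such $E$ is pseudo-divergent.
\item[\textup{(b4)}] If $\LL_2(W)\neq\emptyset$, every such $E$ is pseudo-stationary.
\end{enumerate}
\end{enumerate}
\end{teor}
\begin{proof}
The equivalence follows from Propositions \ref{necessity}, \ref{nobest} and \ref{best}. For the rest we keep the notation of Section \ref{extensions}.

(a) We have $\LL(W)=\emptyset$ by \S\ref{sets}, so $E$ is pseudo-convergent by Lemma \ref{kind}\ref{kind:sets}. Every nonzero $f\in K[X]$ has $w(f)\in\Gamma_v$, so $v(f(s_\nu))$ is eventually constant by Lemma \ref{kind}\ref{kind:value}.

(b1) Again $E$ is pseudo-convergent. By Proposition \ref{nobest}, $X$ has a best approximation $\alpha\in\Kb\subseteq\Kh$. By \eqref{linear}, an element $b\in K$ with $w(b-\alpha)\geq\delta$ would lie in $\LL(W)$. Hence $\alpha\notin K$, and $w(X-b)=w(b-\alpha)\in\Gamma_v$ for every $b\in K$. By Lemma \ref{kind}\ref{kind:value}, eventually $v(s_\nu-b)=w(b-\alpha)$, and so $w(s_\nu-\alpha)\geq w(b-\alpha)$. Since $b$ can be taken arbitrarily close to $\alpha$, the sequence $E$ converges to $\alpha$. If $p$ is the minimal polynomial of $\alpha$ over $K$, the elements $p(s_\nu)$ are nonzero and tend to $0$, so $E$ is of algebraic type.

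(b2), (b3) Here $\delta=w(X-\alpha)$ is outside $\Gamma_v$, which is the value group of $\Kb$, so $\alpha$ is a best approximation. By \eqref{coset}, $D^-=v(K\setminus I)$ and $D^+=v(I\setminus\{0\})$.

In (b2), $D^-$ is nonempty because $I\neq K$. Given $c\in K\setminus I$, there is a $d\neq0$ with $I\subseteq dV$ and $v(c)<v(d)$. Then $\frac12(v(c)+v(d))$ lies in $D^-$ and exceeds $v(c)$. So $D^-$ has no maximum, and Proposition \ref{best}\ref{below} gives a pseudo-convergent $E$. It is of algebraic type by Lemma \ref{kind}\ref{kind:value}, since $w(X-\alpha)\notin\Gamma_v$.

In (b3), $I$ is not a cyclic $V$-module, so $D^+$ is nonempty and has no minimum. Proposition \ref{best}\ref{above} applies.

(b4) This is contained in Lemma \ref{kind}\ref{kind:sets}.
\end{proof}

\begin{oss}
The assumption that $v$ is nontrivial is implicit in \cite{PS}, and the theorem needs it. If $V=K$, then $X\in V_E$ for every $E$, so the extension $K[1/X]_{(1/X)}$ is not a $V_E$, even when $K=\Kh$ is algebraically closed.
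\end{oss}

\begin{oss}
The proof shows that the two conditions of the theorem are also equivalent to \eqref{values}. It also shows that, if arbitrary sequences in $K$ induce all the extensions of $V$ to $K(X)$, then the pseudo-monotone ones already do.
\end{oss}

\end{document}
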